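\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\di}{\diamondsuit}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{An intrinsic characterization of polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Gardner, Gronchi, and Kiderlen showed that a rearrangement which preserves the perimeter of convex bodies, and fixes each union of two disjoint balls symmetric in a given hyperplane, is the identity, the reflection, or a polarization in that hyperplane. We prove that no hyperplane need be given and that both hypotheses can be replaced by infinitesimal ones. If the images of small balls are asymptotically isoperimetric, and small balls lie in fixed sets of asymptotically less than three times their volume, then the rearrangement is a polarization or an isometric involution. The constant three is sharp. We also determine what remains of the earlier characterizations when the preservation of perimeter, or of measure, is dropped. The second case leads to a negative answer to a question of Bianchi, Gardner, and Gronchi: for $2\le j\le n-1$, no monotonic, projection invariant symmetrization of convex bodies in a hyperplane of $\R^n$ preserves the $j$th intrinsic volume.
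\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems in geometry and analysis are solved by moving mass so that volume stays the same while perimeter, or some energy, does not grow. The simplest such move involves only two points at a time. Let $H$ be an oriented hyperplane in $\R^n$, with closed sides $H^+$ and $H^-$, and let $x^\dagger$ be the mirror image of $x$ in $H$. The {\em polarization} $P_Hf$ of a function $f$ is formed by sorting the values of $f$ on each pair $\{x,x^\dagger\}$, the larger going to $H^+$. For a set $A$, this gives
\begin{equation}\label{pol}
P_HA=\left((A\cup A^\dagger)\cap H^+\right)\cup(A\cap A^\dagger).
\end{equation}
The operation goes back to Wolontis \cite{Wol}, and Baernstein and Taylor \cite{BT} made it a tool for proving integral inequalities. Its reach is explained by the results of Brock and Solynin \cite{BS} and Van Schaftingen \cite{VS}, who obtained the Steiner and Schwarz rearrangements as limits of repeated polarizations. Accounts of the subject are given in \cite{Baer,BG}.

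Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK1} asked what singles out polarization among all {\em rearrangements}, that is, monotonic and equimeasurable maps between functions. They showed that a rearrangement of symmetrizable functions is determined by a monotonic and measure-preserving map $\di$ between sets. Their main characterization, \cite[Theorems~6.16 and~6.21]{BGGK1}, says that if $\di$ preserves the perimeter of every convex body and fixes every $H$-symmetric union of two disjoint balls, then it is one of the four maps $\Id$, $\dagger$, $P_H$, and $P_H^\dagger=\dagger\circ P_H$. The last of these is polarization with the orientation reversed. The same authors later proved the P\'olya--Szeg\H{o} inequality for smoothing rearrangements \cite{BGGK2}, and in \cite{BGGK3} they associated contractions of $\R^n$ with set maps that take balls to balls, in order to study approximation by polarizations. We know of no stronger characterization than that of \cite{BGGK1}. In it, and in the characterization by pointwise formulas in \cite[Theorem~5.8]{BGGK1}, the reflection in $H$ is already part of the hypotheses.

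Our main result derives the reflection instead of assuming it. Define the {\em multiplicity} of $\di$ at $x$ by
\begin{equation}\label{mult}
m_\di(x)=\liminf_{r\to0+}\frac{\inf\{|F|: B(x,r)\subset F,\ \di F=F\}}{|B(x,r)|},
\end{equation}
where $|\cdot|$ is volume. Informally, this counts the sites among which the mass near $x$ can circulate. Call $\di$ {\em asymptotically isoperimetric} if the ratio of the perimeters of $\di B(x,r)$ and $B(x,r)$ tends to $1$ as $r\to0+$, locally uniformly in $x$. Theorem~\ref{main} states that {\em a monotonic and measure-preserving map is asymptotically isoperimetric and has multiplicity less than $3$ almost everywhere if and only if it is a polarization in some hyperplane or is induced by an isometric involution.} Theorem~\ref{mainfn} is the version for functions.

The hypotheses of \cite{BGGK1} make the perimeter ratio equal to $1$ and give $m_\di\le2$ off $H$, so the characterization there is a special case. In ours, the fixed sets may have any shape and need have no symmetry, and no perimeter is required to be preserved exactly. Examples~\ref{ex3} and~\ref{ex1} show that neither of the constants $3$ and $1$ can be relaxed. If the invariance on $H$-symmetric pairs of balls is retained, one can discard the perimeter hypothesis altogether and still list all the maps; this is Theorem~\ref{noperim}.

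The rest of the paper concerns the preservation of measure. For maps defined only on convex bodies, \cite[Theorem~6.20]{BGGK1} reaches the same four maps by assuming that $\di$ is monotonic, preserves measure and perimeter, fixes $H$-symmetric bodies, and preserves convexity away from $H$. Whether the assumption on measure is needed was left open there, and linked to a problem of Bianchi, Gardner, and Gronchi \cite[Problem~11.1]{BGG}. Steiner symmetrization preserves volume and Minkowski symmetrization preserves mean width, and the problem asks for a symmetrization with similar properties that preserves surface area, or another intrinsic volume $V_j$ with $2\le j\le n-1$. The problems of \cite{BGG} were studied by Saroglou \cite{Sar}, but the question about surface area is still recorded as open in the later paper \cite{BGGK1}.

Theorem~\ref{rigid} shows that {\em for $2\le j\le n-1$, a monotonic and $V_j$-preserving map between convex bodies that does not enlarge projections on $H$ is a translation orthogonal to $H$ or a reflection in a hyperplane parallel to $H$.} For hyperplanes, therefore, the problem has a negative answer for every such $j$ (Corollary~\ref{nosym}). We do not treat symmetrization in subspaces of higher codimension. In Theorem~\ref{nomeasure} we deduce that when $n\ge3$ and the assumption on measure is deleted from \cite[Theorem~6.20]{BGGK1}, one of the four maps, $\di_0$ say, still satisfies $\di_0K\subset\di K\subset\conv\di_0K$ for all convex bodies $K$. This fails in the plane. It cannot be improved to $\di=\di_0$, as Example~\ref{exfill} shows, and that example settles the question left open in \cite{BGGK1}.

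\section{Preliminaries}

We work in $\R^n$, $n\ge2$, with origin $o$, norm $\|\cdot\|$, standard basis $e_1,\dots,e_n$, and unit sphere $S^{n-1}$. Balls $B(x,r)$ are closed, $B^n=B(o,1)$, and $\kappa_n$ is the volume of $B^n$. A {\em contraction} is a map with Lipschitz constant at most $1$. Hyperplanes need not contain $o$. We write $A|H$ for the orthogonal projection of $A$ on $H$, $\cH^k$ for Hausdorff measure, $|A|$ for $\cH^n(A)$, and $S(A)$ for the perimeter of $A$. The length of an interval $J$ is also written $|J|$. A relation holds {\em essentially} if it holds up to a set of $\cH^n$-measure zero.

As in \cite{BGGK1}, the symbols $\cL^n$, $\cC^n$, $\cK^n$, and $\cK^n_n$ stand for the measurable sets of finite measure, the nonempty compact sets, the nonempty compact convex sets, and the convex bodies (those with interior points). The class $\cS(\R^n)$ consists of the measurable $f:\R^n\to\R$ with $|\{f>t\}|<\infty$ for all $t>\essinf f$, and $\cV(\R^n)$ of the measurable $f\ge0$ with $|\{f>t\}|<\infty$ for all $t>0$.

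The quantitative isoperimetric inequality of Fusco, Maggi, and Pratelli \cite{FMP} provides a constant $c_n$ such that if $E$ has finite perimeter and $|E|=\kappa_nr^n>0$, then
\begin{equation}\label{fmp}
\min_{y\in\R^n}|E\triangle B(y,r)|\le c_nr^n\left(\frac{S(E)}{S(rB^n)}-1\right)^{1/2}.
\end{equation}

For mixed volumes and the intrinsic volumes $V_j$ we refer to \cite{Sch}. Each $V_j$ is continuous in the Hausdorff metric, increasing, and independent of the ambient space. By Kubota's formula it is strictly increasing, in the sense that
\begin{equation}\label{strict}
K\subsetneq L,\quad 1\le j\le\dim L\quad\Longrightarrow\quad V_j(K)<V_j(L).
\end{equation}
For an orthogonal product, $V_j(K\times L)=\sum_kV_k(K)V_{j-k}(L)$. If $K$ is a convex body in $\R^{j+1}$, then $2V_j(K)$ is its surface area.

\section{Properties of maps}

Let $\cE\subset\cL^n$, let $\di:\cE\to\cL^n$, and let $H$ be a hyperplane. A set $F\in\cE$ is {\em fixed} if $\di F=F$, essentially. The first five properties below are taken from \cite{BGGK1}.

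\smallskip

1. ({\em Monotonic}) \quad If $A\subset B$, then $\di A\subset\di B$, essentially.

2. ({\em Measure preserving}) \quad $|\di A|=|A|$ for $A\in\cE$.

3. ({\em Invariant on a class of sets}) \quad Each member of $\cE$ in that class is fixed.

4. ({\em Perimeter preserving on convex bodies}) \quad $S(\di K)=S(K)$ for $K\in\cK^n_n$.

5. ({\em Convexity preserving away from $H$}) \quad $\di K$ is essentially convex whenever $K\in\cK^n_n$ and $K\cap H=\emptyset$.

6. ({\em Asymptotically isoperimetric}) \quad $S(\di B(x,r))/S(B(x,r))\to1$ as $r\to0+$, uniformly for $x$ in each compact set.

\smallskip

The multiplicity $m_\di(x)\in[1,\infty]$ is given by \eqref{mult}, where $F$ ranges over the fixed sets and $\inf\emptyset=\infty$.

Part (i) of the next lemma is well known, and part (ii) can be found in \cite[Section~3]{BGGK3}.

\begin{lem}\label{basic}
Let $\cE=\cC^n$ or $\cL^n$, and let $\di:\cE\to\cL^n$ be monotonic and measure preserving.

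\noindent{\rm(i)} $|\di A\setminus\di B|\le|A\setminus B|$ for $A,B\in\cE$.

\noindent{\rm(ii)} $\di$ has an essentially unique monotonic and measure-preserving extension to $\cL^n$.

\noindent{\rm(iii)} A finite union of fixed sets is fixed. If the sets $F_k$ are fixed, $F\in\cE$, and $|F_k\triangle F|\to0$, then $F$ is fixed.
\end{lem}

\begin{proof}
The set $\di A\setminus\di B$ is essentially contained in $\di(A\cup B)\setminus\di B$, whose measure is $|A\cup B|-|B|$. This is (i). Hence $\di$ is a contraction for the complete pseudometric $|A\triangle B|$ on $\cL^n$, in which $\cC^n$ is dense. Its continuous extension preserves measure and satisfies (i), so is monotonic; uniqueness follows from (i). If $A$ and $B$ are fixed, then $\di(A\cup B)$ essentially contains $A\cup B$ and has the same measure. The last assertion follows from (i).
\end{proof}

Let $X=\cS(\R^n)$ or $\cV(\R^n)$. A map $T:X\to X$ is a {\em rearrangement} if $|\{Tf>t\}|=|\{f>t\}|$ for all $f\in X$ and $t\in\R$, and if $Tf\le Tg$, essentially, whenever $f\le g$, essentially. We pass from sets to functions by means of \cite[Lemma~4.5 and Theorem~4.8]{BGGK1}, in the following form.

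\begin{prop}\label{transfer}
If $T:X\to X$ is a rearrangement, then $\di_TA=\{x:T1_A(x)=1\}$ defines a monotonic and measure-preserving map $\di_T:\cL^n\to\cL^n$. Two rearrangements on $X$ whose induced maps are essentially equal are themselves essentially equal.
\end{prop}

\section{Maps of multiplicity less than three}

When $\di$ takes balls exactly to balls, the motion of their centers is described by contractions; see \cite[Lemma~6.2]{BGGK1} and \cite[Section~4]{BGGK3}. We begin with an asymptotic form of this idea.

The following consequence of Lebesgue's density theorem will be used twice. Let $\di:\cL^n\to\cL^n$ be monotonic and measure preserving and let $C\in\cC^n$. {\em If, for each bounded open $U\supset C$, the set $\di U$ has positive upper density at almost every point of a measurable set $A$, then $A\subset\di C$, essentially.} Indeed, $A\subset\di U$, essentially, and $|\di U\setminus\di C|\le|U\setminus C|$ can be made arbitrarily small.

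\begin{lem}\label{contraction}
Let $\di:\cL^n\to\cL^n$ be monotonic, measure preserving, and asymptotically isoperimetric. There are maps $\psi_r:\R^n\to\R^n$, $r>0$, and a contraction $\psi:\R^n\to\R^n$ such that, as $r\to0+$,
\begin{equation}\label{round}
|\di B(x,r)\triangle B(\psi_r(x),r)|=o(r^n)\quad\text{and}\quad\psi_r(x)\to\psi(x),
\end{equation}
locally uniformly in $x$. Moreover, $\psi(C)\subset\di C$, essentially, for each $C\in\cC^n$.
\end{lem}

\begin{proof}
Let $\psi_r(x)$ be a point $y$ minimizing $|\di B(x,r)\triangle B(y,r)|$. The first relation in \eqref{round} follows from \eqref{fmp}. Together with Lemma~\ref{basic}(i), it gives
\begin{equation}\label{twoballs}
|B(\psi_s(y),s)\setminus B(\psi_r(x),r)|\le|B(y,s)\setminus B(x,r)|+o(r^n),
\end{equation}
uniformly for $0<s\le r$ and for $x,y$ in a compact set.

Take $y=x$ and $r/2\le s\le r$. The right side of \eqref{twoballs} is then $o(r^n)$, so for small $r$ the two balls on the left meet, and $\|\psi_s(x)-\psi_r(x)\|\le2r$. Summing over dyadic scales, we see that $\psi(x)=\lim_{r\to0+}\psi_r(x)$ exists and that
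\begin{equation}\label{rate}
\|\psi_r(x)-\psi(x)\|\le4r
\end{equation}
for small $r$, locally uniformly in $x$.

Next take $s=r=\|x-y\|$. The function $t\mapsto|B(te_1,1)\setminus B^n|$ is increasing on $[0,\infty)$ and strictly increasing on $[0,2]$, so \eqref{twoballs} gives $\|\psi_r(x)-\psi_r(y)\|\le(1+o(1))r$. For arbitrary $x\ne y$, divide the segment $[x,y]$ into $k$ parts of length $r=\|x-y\|/k$, add the resulting estimates, and let $k\to\infty$. This shows that $\psi$ is a contraction.

Finally, let $U\supset C$ be bounded and open and let $x\in C$. For small $r$ we have $\di B(x,r)\subset\di U$, essentially, and $B(\psi_r(x),r)\subset B(\psi(x),5r)$ by \eqref{rate}. By \eqref{round}, the upper density of $\di U$ at $\psi(x)$ is at least $5^{-n}$. Therefore $\psi(C)\subset\di C$, essentially.
\end{proof}

The bound on the multiplicity has two consequences. The orbits of $\psi$ have at most two points, and mass stays where it is if its destination is occupied.

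\begin{lem}\label{occupied}
Let $\di$ and $\psi$ be as in Lemma~\ref{contraction}, and suppose that $m_\di<3$ almost everywhere. Then

\noindent{\rm(i)} $\psi(\psi(x))\in\{x,\psi(x)\}$ for all $x\in\R^n$, and

\noindent{\rm(ii)} $C\cap\psi^{-1}(C)\subset\di C$, essentially, for each $C\in\cC^n$.
\end{lem}

\begin{proof}
Consider a point $x$ with $m_\di(x)<3$ and $\psi(x)\ne x$. There is a $\delta>0$ such that, for $r$ in some sequence tending to $0$, the ball $B_0=B(x,r)$ lies in a fixed set $F_r$ with
\begin{equation}\label{small}
|F_r|\le(3-\delta)\kappa_nr^n.
\end{equation}
All limits below are taken along this sequence. Let $B_1=B(\psi_r(x),r)$ and $B_2=B(\psi_r(\psi_r(x)),r)$. By \eqref{round}, their centers tend to $\psi(x)$ and $\psi(\psi(x))$. Since $\di B_0\subset F_r$, essentially, \eqref{round} gives $|B_1\setminus F_r|=o(r^n)$. Using Lemma~\ref{basic}(i), we then get
$$
|B_2\setminus F_r|\le|\di B_1\setminus\di F_r|+o(r^n)\le|B_1\setminus F_r|+o(r^n)=o(r^n).
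$$

(i) If $x$, $\psi(x)$, and $\psi(\psi(x))$ were distinct, the three balls would be disjoint for small $r$, and $|F_r|\ge(3-o(1))\kappa_nr^n$ would contradict \eqref{small}. The assertion is trivial at fixed points of $\psi$. So it holds almost everywhere, and by continuity everywhere.

(ii) Let $U\supset C$ be bounded and open, and suppose that the point $x$ above belongs to $C\cap\psi^{-1}(C)$. For small $r$, the balls $B_0$ and $B_1$ are disjoint and lie in $U$. The set $G=(B_0\cup B_1)\cap F_r$ has measure $(2-o(1))\kappa_nr^n$, and $\di G\subset F_r\cap\di U$, essentially. By \eqref{small},
$$
|B_0\cap\di U|\ge|\di G|-|F_r\setminus B_0|\ge(\delta-o(1))\kappa_nr^n.
$$
Thus $\di U$ has positive upper density at $x$. It follows that $\di C$ essentially contains the set of $x\in C\cap\psi^{-1}(C)$ with $\psi(x)\ne x$. The remaining points of $C\cap\psi^{-1}(C)$ lie in $\psi(C)$ and are covered by Lemma~\ref{contraction}.
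\end{proof}

An {\em isometric involution} is an isometry $\sigma$ of $\R^n$ with $\sigma\circ\sigma=\Id$, that is, the reflection in an affine subspace of any dimension from $0$ to $n$.

\begin{thm}\label{main}
Let $\cE=\cC^n$ or $\cL^n$, and let $\di:\cE\to\cL^n$ be monotonic and measure preserving. The following are equivalent.

\noindent{\rm(i)} $\di$ is asymptotically isoperimetric and $m_\di(x)<3$ for almost all $x\in\R^n$.

\noindent{\rm(ii)} $\di$ essentially equals $P_H$ for some oriented hyperplane $H$, or the map $A\mapsto\sigma(A)$ for some isometric involution $\sigma$.
\end{thm}

\begin{proof}
The maps in (ii) take each ball $B$ to a congruent ball and fix $B\cup B^\dagger$ or $B\cup\sigma(B)$, respectively. So (ii) implies (i), with $m_\di\le2$.

Assume (i). Extending $\di$ to $\cL^n$ does not increase its multiplicity, so by Lemma~\ref{basic} we may suppose that $\cE=\cL^n$, and it suffices to identify $\di$ on compact sets. Let $\psi$ be the contraction from Lemma~\ref{contraction}, and put
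$$
R=\{x:\psi(\psi(x))=x\}\quad\text{and}\quad R_0=\{x:\psi(x)=x\}\subset R.
$$
These are fixed point sets of contractions of Euclidean space, so they are closed and convex. If $R=\R^n$, the contraction $\psi$ is its own inverse and hence an isometric involution. The two sides of the inclusion $\psi(C)\subset\di C$ then have equal measure, and (ii) holds with $\sigma=\psi$.

Suppose that $R\ne\R^n$. For $z\notin R$, Lemma~\ref{occupied}(i) gives $\psi(\psi(z))=\psi(z)$. By continuity this persists on $\partial R$, where also $\psi(\psi(z))=z$. Therefore
\begin{equation}\label{RR}
\psi(\R^n\setminus R)\subset R_0\quad\text{and}\quad\partial R\subset R_0.
\end{equation}
In particular, $R$ is nonempty.

Let $z\notin R$, and let $r$ be so small that $B=B(z,r)$ misses $R$. By \eqref{RR}, $\psi$ maps the compact set $C=B\cup\psi(B)$ into itself. Lemma~\ref{occupied}(ii) shows that $C\subset\di C$, essentially, so $C$ is fixed and $\di B\subset B\cup\psi(B)$, essentially. Since $\psi(z)\ne z$, \eqref{round} gives $|B\cap\di B|=o(r^n)$, and hence
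$$
|\psi(B(z,r))|\ge(1-o(1))\kappa_nr^n.
$$
But $\psi(B(z,r))\subset B(\psi(z),r)$. Consequently,
\begin{equation}\label{dense}
\max_{w\in B(\psi(z),r)}\mathrm{dist}\left(w,\psi(B(z,r))\right)=o(r)
\end{equation}
as $r\to0+$, for each $z\notin R$.

Now let $x\notin R$ and $d=\mathrm{dist}(x,R)$. We claim that
\begin{equation}\label{bigball}
B(\psi(x),d)\subset R_0.
\end{equation}
We use a penalization argument familiar from proofs of open mapping theorems. Given $y$ with $\|y-\psi(x)\|<d$, choose $c\in(0,1)$ with $\|y-\psi(x)\|<cd$, and let $z$ minimize $\|\psi(z)-y\|+c\|z-x\|$ over $\R^n$. Comparison with the value at $x$ shows that $\|z-x\|<d$, so $z\notin R$. If $\psi(z)\ne y$, then by \eqref{dense} there are points $z_r\in B(z,r)$ with
$$
\|\psi(z_r)-y\|\le\|\psi(z)-y\|-r+o(r).
$$
As $c<1$, this contradicts the minimality of $z$. Thus $y=\psi(z)\in R_0$, by \eqref{RR}. Since $R_0$ is closed, \eqref{bigball} follows.

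Let $p$ be the point of $R$ nearest to $x$, and let $u=(p-x)/d$. By convexity, $R$ lies in the half-space $H^+=\{w:(w-p)\cdot u\ge0\}$. Then \eqref{bigball} gives $(\psi(x)-p)\cdot u\ge d$. On the other hand, $\psi(p)=p$ by \eqref{RR}, so $\|\psi(x)-p\|\le d$. It follows that
\begin{equation}\label{fold}
\psi(x)=p+du=2p-x.
\end{equation}
For each $t>0$, the point $p-tu$ lies outside $R$ and also has $p$ as its nearest point in $R$. Applying \eqref{bigball} and \eqref{fold} to it, we obtain $B(p+tu,t)\subset R_0$. These balls cover the interior of $H^+$, so $R_0=R=H^+$.

Thus $\psi$ is the identity on $H^+$, and since \eqref{fold} applies to every $x\notin R$, it is the reflection in $H=\partial H^+$ elsewhere. By \eqref{pol} and Lemmas~\ref{contraction} and~\ref{occupied}(ii),
$$
P_HC=\psi(C)\cup\left(C\cap\psi^{-1}(C)\right)\subset\di C,
$$
essentially, for $C\in\cC^n$. Both sides have measure $|C|$, so they are essentially equal.
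\end{proof}

\begin{thm}\label{mainfn}
Let $X=\cS(\R^n)$ or $\cV(\R^n)$, and let $T:X\to X$ be a rearrangement. Then $\di_T$ is asymptotically isoperimetric and has multiplicity less than $3$ almost everywhere if and only if $T$ essentially equals $P_H$ for some oriented hyperplane $H$, or the map $f\mapsto f\circ\sigma$ for some isometric involution $\sigma$.
\end{thm}

\begin{proof}
The maps $P_H$ and $f\mapsto f\circ\sigma$ are rearrangements on $X$ that induce the set maps in Theorem~\ref{main}(ii). Apply that theorem and Proposition~\ref{transfer}.
\end{proof}

To recover \cite[Theorems~6.16 and~6.21]{BGGK1}, suppose that the map $\di$ in Theorem~\ref{main} is perimeter preserving on convex bodies and invariant on $H$-symmetric unions of two disjoint balls. Then (i) holds, so $\di$ is one of the maps in (ii), each of which is determined by its contraction $\psi$. The invariance forces $\psi(x)\in\{x,x^\dagger\}$, and by continuity the choice is constant on each side of $H$. This leaves $\Id$, $\dagger$, $P_H$, and $P_H^\dagger$.

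More generally, let $\tau$ be any measure-preserving involution of $\R^n$, not necessarily continuous. If $\di:\cL^n\to\cL^n$ fixes the $\tau$-invariant sets, then $m_\di\le2$. Theorem~\ref{main} therefore rules out any new two-point rearrangement, based on some other pairing of points, that does not increase the perimeter of small balls.

In the next two examples, $H^+=\{x:x_n\ge0\}$.

\begin{ex}\label{ex3}
The condition $m_\di<3$ cannot be replaced by $m_\di\le3$. A rotation by $2\pi/3$ shows this, but there are also examples that are not isometries. Let $E=\{x:-3<x_n<-2\}$. For $A\in\cL^n$, put $A'=\{x\in A\cap E:x+3e_n\notin A\}$ and
$$
\di'A=(A\setminus A')\cup(A'+3e_n).
$$
The map $\di'$ sorts the values of $1_A$ on each pair $\{x,x+3e_n\}$, $x\in E$, so it is monotonic and measure preserving. The same is then true of $\di=\di'\circ P_H$.

If $K\in\cK^n_n$ and $x\in E\cap P_HK$, then $x+3e_n\in[x,x^\dagger]\subset K\cap K^\dagger$. Hence $\di=P_H$ on $\cK^n_n$, and $\di$ is even perimeter preserving on convex bodies. If $B$ is a ball of radius less than $1$ and $A=B\cup B^\dagger$, then $A\cup((A\cap E)+3e_n)$ is fixed and has measure at most $3|B|$. So $m_\di\le3$. However, $A$ itself is not fixed when $B\subset E$. Thus $\di$ agrees with $P_H$ on balls but not on all sets, and it is none of the maps in Theorem~\ref{main}(ii).\qed
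\end{ex}

\begin{ex}\label{ex1}
The limit $1$ in Property~6 cannot be replaced by any upper bound greater than $1$. Let $\Phi x=x+\ee x_ne_1$, $\ee>0$, and let $\di A=\Phi(P_H(\Phi^{-1}A))$. This map is monotonic and measure preserving, $m_\di\le2$, and
$$
S(\di B)\le\left(\|\Phi\|\,\|\Phi^{-1}\|\right)^{n-1}S(B)
$$
for every ball $B$. The factor tends to $1$ as $\ee\to0$, yet balls in $H^-$ are taken to ellipsoids that are not balls.

Nor can the locally uniform convergence in Property~6 be replaced by convergence almost everywhere. The map in \cite[Example~6.19]{BGGK1}, which reflects the slab $\{x:|x_n|\le1\}$ in $H$ and leaves other points in place, shows this.\qed
\end{ex}

When the hyperplane is given, the maps can be listed with no assumption on perimeter.

\begin{thm}\label{noperim}
Let $H$ be a hyperplane and let $\cE=\cC^n$ or $\cL^n$. A map $\di:\cE\to\cL^n$ is monotonic, measure preserving, and invariant on $H$-symmetric unions of two disjoint balls if and only if there is a measurable $\chi:\R^n\to\R^n$, with $\chi(x)\in\{x,x^\dagger\}$ for all $x$, such that
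\begin{equation}\label{chi}
\di A=\chi(A)\cup(A\cap A^\dagger),
\end{equation}
essentially, for $A\in\cE$.
\end{thm}

\begin{proof}
Null sets are ignored in this proof. The right side of \eqref{chi} increases with $A$, equals $A$ when $A=A^\dagger$, and meets each pair $\{x,x^\dagger\}$ in as many points as $A$ does. So it defines a map with the three properties.

Conversely, let $\di$ have these properties, and extend it to $\cL^n$. Every $H$-symmetric set in $\cL^n$ is a limit in measure of finite unions of sets $B\cup B^\dagger$, where $B$ is a ball missing $H$. By Lemma~\ref{basic}(iii), it is fixed. Hence
$$
A\cap A^\dagger\subset\di A\subset A\cup A^\dagger
$$
for $A\in\cL^n$. Let $D_k=H^+\cap kB^n$ and $G=\cup_k\di D_k$. If $A\subset D_k$, then $\di A$ and $\di(D_k\setminus A)$ are subsets of $\di D_k$, the first inside $A\cup A^\dagger$ and the second outside it. Their measures add up to $|\di D_k|$, so $\di A=(\di D_k)\cap(A\cup A^\dagger)$. Letting $k\to\infty$, we get $\di A=G\cap(A\cup A^\dagger)$ and
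$$
|A|=\int_A\left(1_G(x)+1_G(x^\dagger)\right)dx
$$
for all bounded measurable $A\subset H^+$. For almost all $x\in H^+$, therefore, exactly one of $x$ and $x^\dagger$ lies in $G$; call it $\chi(x)$. Then $\di A=\chi(A)$ for these sets $A$. Define $\chi$ on $H^-$ in the same way. By monotonicity, the left side of \eqref{chi} contains the right for every $A\in\cL^n$, and the two sides have the same measure.
\end{proof}

\section{Maps that preserve an intrinsic volume}

From now on, $H=e_n^\perp$ and $H^+=\{x:x_n\ge0\}$. We write points of $\R^n$ as $(x,t)\in H\times\R$, and call the length of the projection of a convex set on the $t$-axis its {\em height}. For an open interval $I\subset\R$, possibly unbounded, let $\cK^n(I)$ and $\cK^n_n(I)$ consist of the members of $\cK^n$ and $\cK^n_n$ contained in $H\times I$. In this section no null sets are ignored. We consider maps such that, for all $K$ and $L$ in their domain,
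\begin{equation}\label{hyp}
K\subset L\Rightarrow\di K\subset\di L,\qquad(\di K)|H\subset K|H,\qquad V_j(\di K)=V_j(K).
\end{equation}
The first lemma, which extends $\di$ to lower-dimensional sets and tests it on cylinders, is in the spirit of \cite{BGG,Sar}.

\begin{lem}\label{cyl}
Let $2\le j\le n-1$, and let $\di:\cK^n_n(I)\to\cK^n$ satisfy \eqref{hyp}. Then $\di$ extends to a map from $\cK^n(I)$ to $\cK^n$ that satisfies \eqref{hyp} and has the following property. For each compact interval $J\subset I$, possibly a point, there is an interval $\theta(J)$ of the same length such that
\begin{equation}\label{theta}
\di(D\times J)=D\times\theta(J)
\end{equation}
whenever $D\subset H$ is a point or a $j$-dimensional compact convex set.
\end{lem}

\begin{proof}
For $K\in\cK^n(I)$, the sets $\di(K+\ee B^n)$ are defined for small $\ee>0$ and decrease as $\ee\to0+$. They converge in the Hausdorff metric to their intersection $\overline{\di}K$, so $\overline{\di}$ satisfies \eqref{hyp}. If $K$ is a body, then $\di K\subset\overline{\di}K$ and both sets have the same positive value of $V_j$, so they are equal by \eqref{strict}. We may therefore write $\di$ for $\overline{\di}$.

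Let $D\subset H$ be an $(n-1)$-dimensional ball, and let $J'$ be the projection of $\di(D\times J)$ on the $t$-axis. Then $\di(D\times J)\subset D\times J'$, so
$$
V_j(D)+|J|V_{j-1}(D)\le V_j(D)+|J'|V_{j-1}(D),
$$
that is, $|J'|\ge|J|$. For $x\in H$, each set $(\{x\}\times J)+\ee B^n$ contains such a cylinder. Letting $\ee\to0+$, we find that $\di(\{x\}\times J)$ is a segment in $\{x\}\times\R$ of length at least $|J|$.

Now let $D$ be $j$-dimensional. By \eqref{hyp} and the previous paragraph,
$$
\di(D\times J)=\{(x,t):x\in D,\ g(x)\le t\le f(x)\},
$$
where $f-g\ge|J|$ on $D$. Computing surface area in the $(j+1)$-dimensional plane containing $D\times\R$, and writing $\partial D$ for the relative boundary, we obtain
$$
2V_j(\di(D\times J))=\int_D\left(\sqrt{1+\|\nabla f\|^2}+\sqrt{1+\|\nabla g\|^2}\right)d\cH^j+\int_{\partial D}(f-g)\,d\cH^{j-1}.
$$
This is also valid when $f\equiv g$. The left side equals $2\cH^j(D)+|J|\cH^{j-1}(\partial D)$, so $f$ and $g$ are constant and $f-g=|J|$. Thus $\di(D\times J)=D\times J_D$ with $|J_D|=|J|$. Monotonicity then gives $\di(\{x\}\times J)=\{x\}\times J_D$ for all $x\in D$. Any two points of $H$ lie in a common $D$, so $J_D$ does not depend on $D$.
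\end{proof}

We shall apply $\di$ to very thin prisms, for which $V_j$ takes a simpler form. Identify $\R^j$ with a subspace of $H$ and $\R^{j+1}$ with $\R^j\times\R$, and let $\Phi_\ee(x,t)=(\ee x,t)$. For a compact convex set $M\subset\R^{j+1}$ with sections $M_t=\{x:(x,t)\in M\}$, define
$$
W(M)=\int_\R V_{j-1}(M_t)\,dt,
$$
where empty sections contribute zero.

\begin{lem}\label{thin}
Let $j\ge2$. If nonempty compact convex sets $M^k\subset\R^{j+1}$ converge to $M$ and $\ee_k\to0+$, then
$$
\ee_k^{1-j}V_j(\Phi_{\ee_k}M^k)\to W(M).
$$
The functional $W$ is increasing, and it is strictly increasing on convex bodies in $\R^{j+1}$.
\end{lem}

\begin{proof}
Write $V(M,L)$ for the mixed volume of $j$ copies of $M$ and one copy of $L$ in $\R^{j+1}$. Since $\det\Phi_\ee=\ee^j$ on this space,
$$
2V_j(\Phi_\ee M)=(j+1)V(\Phi_\ee M,B^{j+1})=(j+1)\ee^{j-1}V(M,\ee\Phi_\ee^{-1}B^{j+1}).
$$
As $\ee\to0+$, the ellipsoids $\ee\Phi_\ee^{-1}B^{j+1}$ converge to $B^j\times\{0\}$. The number $(j+1)V(M,B^j\times\{0\})$ is the coefficient of $\rho$ in the polynomial
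$$
\cH^{j+1}\left(M+\rho(B^j\times\{0\})\right)=\int_\R\cH^j(M_t+\rho B^j)\,dt,
$$
and by Steiner's formula this coefficient is $2W(M)$. The first assertion now follows from the continuity of mixed volumes.

It is clear that $W$ is increasing. If $M\subsetneq M'$ are bodies, then $M'\setminus M$ contains an open set. So for all $t$ in some interval, $M_t\subsetneq M'_t$ and $\dim M'_t=j$. Since $j-1\ge1$, \eqref{strict} gives $W(M)<W(M')$.
\end{proof}

\begin{thm}\label{rigid}
Let $2\le j\le n-1$, let $I\subset\R$ be an open interval, and let $\di:\cK^n_n(I)\to\cK^n$ satisfy \eqref{hyp}. Then there is a function $\varphi$, of the form $\varphi(t)=c+t$ or $\varphi(t)=c-t$, such that
\begin{equation}\label{iso}
\di K=\{(x,\varphi(t)):(x,t)\in K\}
\end{equation}
for all $K\in\cK^n_n(I)$.
\end{thm}

\begin{proof}
Extend $\di$ as in Lemma~\ref{cyl}, and define $\varphi:I\to\R$ by $\theta(\{t\})=\{\varphi(t)\}$. It is enough to prove that $\varphi$ preserves distances. Indeed, the right side of \eqref{iso} is then congruent to $K$. It lies in $\di K$ by \eqref{theta} and monotonicity, and equality follows from \eqref{strict}.

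Let $J=[\alpha,\beta]\subset I$ with $\alpha<\beta$, and let $J'=\theta(J)$. By monotonicity, $\varphi(\alpha),\varphi(\beta)\in J'$. Write points of $\R^{j+1}$ as $(s,y,t)\in\R\times\R^{j-1}\times\R$. Fix $w>0$, and for a compact convex set $C$ in the $(s,t)$-plane let
$$
\widetilde C=\{(s,y,t):(s,t)\in C,\ y\in[0,w]^{j-1}\}.
$$
The product formula for intrinsic volumes gives
\begin{equation}\label{prism}
W(\widetilde C)=w^{j-1}\,\mathrm{height}(C)+(j-1)w^{j-2}\,\mathrm{area}(C).
\end{equation}

Cut the square $J\times J$ into the triangles
$$
T_1=\conv\left((\{\alpha\}\times J)\cup\{(\beta,\beta)\}\right),\qquad
T_2=\conv\left((\{\beta\}\times J)\cup\{(\alpha,\alpha)\}\right),
$$
and let $T_0=T_1\cap T_2$ be the diagonal. By \eqref{theta} and monotonicity, the sets
$$
N_{i,\ee}=\Phi_\ee^{-1}\di(\Phi_\ee\widetilde T_i),\qquad i=0,1,2,
$$
all lie in the box $J\times[0,w]^{j-1}\times J'$. By Blaschke's selection theorem, they converge to compact convex sets $N_i$ along some sequence $\ee\to0+$. From \eqref{hyp} and Lemma~\ref{thin}, we obtain
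\begin{equation}\label{limits}
N_0\subset N_1\cap N_2\quad\text{and}\quad W(N_i)=W(\widetilde T_i),\quad i=0,1,2.
\end{equation}

Consider also the triangles
$$
C_1=\conv\left((\{\alpha\}\times J')\cup\{(\beta,\varphi(\beta))\}\right),\qquad
C_2=\conv\left((\{\beta\}\times J')\cup\{(\alpha,\varphi(\alpha))\}\right).
$$
Let $i=1$ or $2$. Applying \eqref{theta} with $D$ a point, and using monotonicity and the convexity of $N_{i,\ee}$, we see that $\widetilde C_i\subset N_{i,\ee}$. Hence $\widetilde C_i\subset N_i$. Since $\varphi(\alpha),\varphi(\beta)\in J'$, the triangle $C_i$ has the same height and area as $T_i$. Therefore $W(\widetilde C_i)=W(N_i)$, by \eqref{prism} and \eqref{limits}, and the strict monotonicity of $W$ yields $N_i=\widetilde C_i$.

Put $C=C_1\cap C_2$. Then $N_0\subset\widetilde C$, so
$$
w^{j-1}|J|=W(\widetilde T_0)=W(N_0)\le w^{j-1}\,\mathrm{height}(C)+(j-1)w^{j-2}\,\mathrm{area}(C).
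$$
The set $C$ does not depend on $w$. Letting $w\to\infty$, we conclude that $C$ has the full height $|J|=|J'|$. Thus for each endpoint $\tau$ of $J'$, the triangles $C_1$ and $C_2$ have a common point on the line $t=\tau$. If $\tau\notin\{\varphi(\alpha),\varphi(\beta)\}$, however, this line meets $C_1$ only at $(\alpha,\tau)$ and $C_2$ only at $(\beta,\tau)$. So $\varphi(\alpha)$ and $\varphi(\beta)$ are the two endpoints of $J'$, and $|\varphi(\beta)-\varphi(\alpha)|=\beta-\alpha$.
\end{proof}

Minkowski symmetrization $K\mapsto(K+K^\dagger)/2$ and Steiner symmetrization show that Theorem~\ref{rigid} is false for $j=1$ and $j=n$, respectively. For the other values of $j$, it answers the hyperplane case of \cite[Problem~11.1]{BGG}. In the terminology of that paper, $\di$ is {\em projection invariant} if $(\di K)|H=K|H$ for all $K$, and an {\em $H$-symmetric spherical cylinder} is a set $D\times[-s,s]$, where $s>0$ and $D$ is an $(n-1)$-dimensional ball in $H$.

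\begin{cor}\label{nosym}
Let $2\le j\le n-1$ and let $\cE=\cK^n$ or $\cK^n_n$. No map from $\cE$ to the $H$-symmetric members of $\cE$ preserves inclusions, preserves $V_j$, and is either projection invariant or invariant on $H$-symmetric spherical cylinders. In particular, for $n\ge3$ there is no monotonic symmetrization of convex bodies in $H$ that fixes the $H$-symmetric bodies and preserves surface area.
\end{cor}

\begin{proof}
Either of the two alternatives gives $(\di K)|H\subset K|H$; for the second, note that $K|H$ is the intersection of the balls in $H$ containing it. Theorem~\ref{rigid}, with $I=\R$, would then imply that every convex body is symmetric in a hyperplane parallel to $H$, which is false.
\end{proof}

\section{Maps that need not preserve measure}

Each $K\in\cK^n_n$ can be written as $\{(x,t):x\in K|H,\ -g_K(x)\le t\le f_K(x)\}$, with $f_K$ and $g_K$ concave. Writing $\vee$ and $\wedge$ for maximum and minimum, we have
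\begin{equation}\label{polK}
P_HK=\{(x,t):x\in K|H,\ -(f_K\wedge g_K)(x)\le t\le(f_K\vee g_K)(x)\}.
\end{equation}
The set $\conv P_HK$ is obtained on replacing $f_K\vee g_K$ by its least concave majorant. We recall that $S(P_HK)=S(K)$; see, for instance, \cite[Theorem~6.10]{BGGK1}. The next lemma is standard, but we include a short proof.

\begin{lem}\label{outward}
Let $K\in\cK^n_n$ and $E\in\cL^n$. If $K\subset E$, essentially, and $S(E)\le S(K)$, then $E=K$, essentially.
\end{lem}

\begin{proof}
Let $\nu$ be the unit normal on the reduced boundary $\partial^*E$, and let $v\in S^{n-1}$. By \cite[Theorem~3.103]{AFP}, $\int_{\partial^*E}|\nu\cdot v|\,d\cH^{n-1}$ is the integral over $v^\perp$ of the variation of $1_E$ along the lines parallel to $v$. This variation is at least $2$ on a line meeting $E$ in positive finite measure. Therefore
$$
\int_{\partial^*E}|\nu\cdot v|\,d\cH^{n-1}\ge2\cH^{n-1}(K|v^\perp).
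$$
Suppose that $|E\setminus K|>0$, and choose a ball $B$ disjoint from $K$ with $|E\cap B|>0$. For $v$ in a nonempty open set, $B|v^\perp$ and $K|v^\perp$ are disjoint, and the inequality is strict. Integrating over $v$ and using Cauchy's formula, we get $S(E)>S(K)$, a contradiction.
\end{proof}

\begin{thm}\label{nomeasure}
Let $n\ge3$, and suppose that $\di:\cK^n_n\to\cL^n$ is monotonic, invariant on $H$-symmetric sets, perimeter preserving on convex bodies, and convexity preserving away from $H$. Then there is a $\di_0\in\{\Id,\dagger,P_H,P_H^\dagger\}$ such that
\begin{equation}\label{sandwich}
\di_0K\subset\di K\subset\conv\di_0K,
\end{equation}
essentially, for all $K\in\cK^n_n$. In particular, $\di K=\di_0K$, essentially, if $\di_0K$ is convex, if $|\di K|\le|K|$, or if $\di K$ is essentially contained in $K\cup K^\dagger$.
\end{thm}

\begin{proof}
All inclusions in this proof are understood to hold essentially. The set $K\cap K^\dagger$ is either null or an $H$-symmetric body, so
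\begin{equation}\label{between}
K\cap K^\dagger\subset\di K\subset\conv(K\cup K^\dagger).
\end{equation}
If $K\cap H=\emptyset$, then $\di K$ is essentially convex and bounded and has positive perimeter, so we may take it to be a convex body. Essential inclusions between convex bodies are exact. Hence \eqref{hyp} holds with $j=n-1$, both for $I=(0,\infty)$ and for $I=(-\infty,0)$.

By Theorem~\ref{rigid}, \eqref{iso} holds for all bodies missing $H$, where on each half-line $\varphi$ has the form $c\pm t$. Applying \eqref{between} to small balls gives $|\varphi(t)|\le|t|$, so both constants are zero. The map $\dagger\circ\di$ also satisfies our hypotheses, so we may assume that $\varphi(t)=t$ for $t>0$. Then $\varphi(t)\equiv t$ or $\varphi(t)\equiv|t|$, and we let $\di_0=\Id$ or $\di_0=P_H$ accordingly.

Each $K\in\cK^n_n$ is essentially a countable union of balls that lie in $K$ and miss $H$. So $\di K$ contains $\{(x,\varphi(t)):(x,t)\in K\}$. With \eqref{between} and \eqref{pol}, this gives $\di_0K\subset\di K$. If $\di_0K$ is congruent to $K$, Lemma~\ref{outward} shows that $\di K=\di_0K$. This proves \eqref{sandwich} when $\di_0=\Id$. When $\di_0=P_H$, it shows that $\di L=P_HL$ for each convex body $L$ symmetric in a hyperplane parallel to $H$, since then $P_HL$ is $L$ or $L^\dagger$.

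Let $\di_0=P_H$ and $K\in\cK^n_n$. Let $\ell$ be an affine function on $H$ that majorizes $f_K$ or $g_K$ on $K|H$. Put $a=\max(f_K-\ell)$ and $b=\max(g_K-\ell)$, so that $a\wedge b\le0$. The body
$$
L=\{(x,t):x\in K|H,\ -\ell(x)-b\le t\le\ell(x)+a\}
$$
contains $K$ and is symmetric in the hyperplane $t=(a-b)/2$. By \eqref{polK},
$$
\di K\subset\di L=P_HL\subset\{(x,t):t\ge-\ell(x)\}.
$$
In the relative interior of $K|H$, the function $f_K\wedge g_K$ is the infimum of countably many such $\ell$. Thus $\di K$ lies above the graph of $-(f_K\wedge g_K)$. By \eqref{between}, it lies over $K|H$ and below the least concave majorant of $f_K\vee g_K$. This proves \eqref{sandwich}.

The final assertion follows, because $|\di_0K|=|K|$ and $(K\cup K^\dagger)\cap\conv\di_0K=\di_0K$.
\end{proof}

For $n\ge3$, the case $|\di K|=|K|$ is \cite[Theorem~6.20]{BGGK1}. For $n=2$, Minkowski symmetrization satisfies the hypotheses of Theorem~\ref{nomeasure} but not its conclusion.

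It remains to show that \eqref{sandwich} cannot be replaced by an equality. The idea is to fill part of the valley on top of $P_HK$, which lowers the perimeter, and then to make up the loss with a small comb that depends monotonically on $K$.

\begin{ex}\label{exfill}
For $n\ge3$, there is a map satisfying the hypotheses of Theorem~\ref{nomeasure} that is not measure preserving.

Let $U=B^n\cap H$ and $K_0=\{(x,t):x\in2U,\ |t-5x_1|\le1\}$. On $U$, define $\phi_\infty(x)=2-\|x\|$ and $\phi_k=\phi_\infty-1/k$ for $k\in\N$. Let $(D_k)$ be a sequence of $(n-1)$-dimensional balls in $U$, in which each such ball with rational center and radius occurs infinitely often. Put $\delta_k=\cH^{n-1}(D_k)$.

If $K\not\supset K_0$, let $\di K=P_HK$. Suppose that $K\supset K_0$, and write $f=f_K$, $g=g_K$, and $\mu=f\vee g$. On $2U$ we have $f\ge1+5x_1$ and $g\ge1-5x_1$, so $\mu\ge1$; all three functions are Lipschitz on $U$. Let $k(K)$ be the least $k\in\N$ such that $\mu<\phi_k$ on $D_k$. If there is none, then $\mu\ge\phi_\infty$ on $U$, and we put $k(K)=\infty$ and $\di K=P_HK$. If $k=k(K)<\infty$, let
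$$
Y(K)=P_HK\cup\{(x,t):x\in U,\ \mu(x)\le t\le\phi_k(x)\}.
$$
Where $\mu<\phi_k$, both $f$ and $g$ are less than $2$. Since $f(2e_1),g(-2e_1)\ge11$, concavity gives $\|\nabla f\|,\|\nabla g\|\ge3$ almost everywhere there. Also, $\mu>\phi_k$ near the relative boundary $\partial U$. Therefore
\begin{equation}\label{loss}
S(K)-S(Y(K))=\int_{U\cap\{\mu<\phi_k\}}\left(\sqrt{1+\|\nabla\mu\|^2}-\sqrt2\right)d\cH^{n-1}>\delta_k.
\end{equation}

We next write this loss as a difference of increasing functions of $K$. For a Lipschitz function $h$ on $U$, let
$$
\Lambda(h)=\int_U\sqrt{1+\|\nabla h\|^2}\,d\cH^{n-1}+\int_{\partial U}(h+5)\,d\cH^{n-2}.
$$
Then $\Lambda(h_1\vee h_2)+\Lambda(h_1\wedge h_2)=\Lambda(h_1)+\Lambda(h_2)$. The loss in \eqref{loss} is thus
$$
\Lambda(\mu)-\Lambda(\mu\vee\phi_k)=\Lambda(\mu\wedge\phi_k)-\Lambda(\phi_k)=a(K)-b(K),
$$
where
$$
a(K)=\Lambda(f\wedge\phi_k)+\Lambda(g\wedge\phi_k)\quad\text{and}\quad b(K)=\Lambda(f\wedge g\wedge\phi_k)+\Lambda(\phi_k).
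$$
If $h>-5$ is concave, then $\Lambda(h)+\cH^{n-1}(U)$ is the surface area of the convex body between $U\times\{-5\}$ and the graph of $h$, so it increases with $h$. Hence, for fixed $k$, both $a(K)$ and $b(K)$ increase with $K$, and both lie in $(0,\lambda]$, where $\lambda=2\Lambda(2)$.

For each $k\in\N$, we make the following choices independently of $K$. Choose an $(n-1)$-dimensional ball $Z\subset D_k$ and a number $\tau$ such that $z=\cH^{n-1}(Z)<\delta_k/4$ and $\phi_k<\tau<\phi_{k+1}$ on $Z$. Let $p=\cH^{n-2}(\partial Z)$. In the relative interior of $Z$, choose a finite union $Z'$ of disjoint $(n-1)$-dimensional balls with $q=\cH^{n-2}(\partial Z')$ so large that
\begin{equation}\label{large}
q>p,\qquad\frac{p\lambda}{q-p}<\frac{\delta_k}2,\qquad\text{and}\qquad\tau+\frac\lambda q<\min_Z\phi_{k+1}.
\end{equation}
When $k(K)=k$, put $\alpha=(a(K)-2z)/q$ and $\beta=b(K)/(q-p)$. By \eqref{loss} and \eqref{large},
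$$
q(\alpha-\beta)=a(K)-b(K)-2z-\frac{p\,b(K)}{q-p}>0,
$$
so $\alpha>\beta>0$. The comb
$$
G(K)=(Z\times[\tau,\tau+\beta])\cup(Z'\times[\tau,\tau+\alpha])
$$
has perimeter $2z+p\beta+q(\alpha-\beta)=a(K)-b(K)$. It lies over $D_k$, strictly between the graphs of $\phi_k$ and $\phi_{k+1}$, so $G(K)$ and $Y(K)$ are disjoint compact sets. Define $\di K=Y(K)\cup G(K)$. Then $S(\di K)=S(K)$.

To check monotonicity, let $K\subset L$. If $\di K=P_HK$, then $\di K\subset P_HL\subset\di L$. Otherwise $K_0\subset K$, $k(K)<\infty$, and $k(K)\le k(L)$. If $k(K)=k(L)$, then $Y(K)\subset Y(L)$ and $G(K)\subset G(L)$. If $k(K)<k(L)\le\infty$, then over $U$ the set $\di L$ contains the whole region between the graphs of $-(f_L\wedge g_L)$ and $f_L\vee g_L\vee\phi_{k(L)}$. This region contains the part of $\di K$ over $U$, and the rest of $\di K$ lies in $P_HK$. So $\di K\subset\di L$ in every case.

If $K\supset K_0$ is $H$-symmetric, then $f=g$, so $f(o)\ge11$ and $f\ge1$ on $\partial U$. Concavity gives $f\ge\phi_\infty$ on $U$, whence $\di K=P_HK=K$. The other $H$-symmetric bodies are fixed by definition. A body missing $H$ does not contain $K_0$, so its image is $K$ or $K^\dagger$ and is convex. Finally, for $K=K_0$ we have $\mu(o)=1<\phi_\infty(o)$. Thus $k(K_0)<\infty$ and $|\di K_0|>|K_0|$.\qed
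\end{ex}

\end{document}
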